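\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{Towers, $\tau$-spaces, and the Baire category theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\w}{\omega}
\newcommand{\g}{\gamma}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Tau}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\sbst}{\subseteq}
\newcommand{\as}{\subseteq^*}
\newcommand{\sm}{\setminus}
\newcommand{\LE}{\preccurlyeq}
\newcommand{\add}{\operatorname{add}}
\newcommand{\non}{\operatorname{non}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\begin{abstract}
Tsaban characterized the $\tau$-spaces by means of towers, and so gave
a topological description of the cardinal $\ft$.
Extending a theorem of Shelah, he showed that these spaces include all
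analytic sets. We give a short, self-contained proof of these results.
For analytic sets, one application of the Baire category theorem in a
square replaces the earlier tree constructions and forcing.
The same proof works for hereditarily Baire spaces.
\end{abstract}

\maketitle

\section{Introduction}

Rec\l{}aw \cite{Rec} described the $\g$-spaces of Gerlits and Nagy
\cite{GN} through the families which define the cardinal $\fp$.
Tsaban \cite{Ts} introduced $\tau$-spaces to play the same role for
$\ft$. The two cardinals are now known to be equal \cite{MS}.
The two classes of spaces, however, are very different: an uncountable
analytic set is never a $\g$-space, but is always a $\tau$-space.
In this note we prove Tsaban's characterization, its cardinal
consequences, and the theorem on analytic sets. The only outside result
needed for this is the Baire category theorem.

\subsection{Preliminaries}
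We give $P(\w)$ the topology of the Cantor space $2^\w$, and denote its
subspace of infinite sets by $[\w]^\w$. Write $a\as b$ when only
finitely many members of $a$ lie outside $b$.
A \emph{chain} is a set $Y\sbst[\w]^\w$ in which any two members are
$\as$-comparable. A \emph{pseudo-intersection} of $Y$ is an infinite
$a\sbst\w$ with $a\as y$ for every $y\in Y$.
A chain without a pseudo-intersection is a \emph{tower} (it need not be
well-ordered), and the least cardinality of a tower is $\ft$.

A countable chain $\{y_n:n<\w\}$ is never a tower: choose
$k_0<k_1<\cdots$ with $k_n\in y_0\cap\dots\cap y_n$, and consider
$\{k_n:n<\w\}$.

A sequence $\langle G_n:n<\w\rangle$ of subsets of $X$ is a
\emph{$\g$-sequence} if each point of $X$ belongs to $G_n$ for all but
finitely many $n$. It is a \emph{$\tau$-sequence} if
\begin{enumerate}
\item each point of $X$ belongs to $G_n$ for infinitely many $n$, and
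\item whenever $x,y\in X$, one of the sets
$\{n:x\in G_n,\ y\notin G_n\}$ and $\{n:y\in G_n,\ x\notin G_n\}$ is
finite.
\end{enumerate}
An open cover is a \emph{$\g$-cover} (respectively, a
\emph{$\tau$-cover}) if it contains all terms of some $\g$-sequence
(respectively, $\tau$-sequence). We call $X$ a \emph{$\tau$-space} if all
of its $\tau$-covers by clopen sets are $\g$-covers.

These definitions make sense in every topological space. As in
\cite{Ts}, the cardinal invariants refer to zero-dimensional separable
metrizable spaces. Among these, $\Tau$ is the class of $\tau$-spaces,
$\non(\Tau)$ is the least size of a space outside $\Tau$, and
$\add(\Tau)$ is the least number of subspaces in $\Tau$ whose union is
outside $\Tau$. A set is \emph{analytic} if it is a continuous image of a
Polish space.

\subsection{The main theorem}

\begin{theorem}[Tsaban \cite{Ts}; the case of $2^\w$ in (3) is Shelah's]
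\label{main}\
\begin{enumerate}
\item $X$ is a $\tau$-space iff it cannot be mapped continuously onto a
tower.
\item $\non(\Tau)=\add(\Tau)=\ft$.
\item All analytic sets, in particular $2^\w$ and $\w^\w$, are
$\tau$-spaces.
\end{enumerate}
\end{theorem}

Item (1) is a translation of the definitions, and (2) follows from it
quickly. Our proofs of these items are condensed versions of Tsaban's,
and we claim no new idea for them. The difficulty lies in (3), and that
is the part which we simplify.

We know three earlier proofs of (3).
Shelah's proof for $2^\w$, given in \cite{Ts}, uses an additivity lemma
for pseudo-intersections to show that a certain tree is perfect. It then
builds, by an alternating recursion, two branches with incomparable
images. Tsaban adapts this construction to $\w^\w$.
Kanovei \cite[Theorem 1(i)]{Kan} proves the more general fact that
analytic chains in Borel quasi-orders have countable cofinality, using
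Luzin separation and the representation theorem of Harrington, Marker,
and Shelah \cite{HMS}.
Fischer and Schilhan \cite[Theorem 2.5]{FS} prune a tree which projects
onto the alleged tower, and force with it. By absoluteness, the generic
real is comparable with each old member of the tower. They refute one
direction of comparison by the choice of the tree, and the other by a
pigeonhole argument on a cofinal set.

The proof below compares two variable points. The two directions of
comparison are then symmetric, and only one of them has to be considered.
There is no recursive construction of points, no forcing or
absoluteness, and no appeal to the additivity lemma. All Polish spaces
are treated at once.

\section{Covers and Towers}

Following Rec\l{}aw and Tsaban, we use the formula
$$n\in f(x)\iff x\in G_n$$
to identify the sequences $\langle G_n:n<\w\rangle$ of clopen subsets of
$X$ with the continuous functions $f:X\to P(\w)$. By the definitions, the
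sequence is a $\tau$-sequence iff $f[X]$ is a chain. For an infinite
$a\sbst\w$, the subsequence $\langle G_n:n\in a\rangle$ is a
$\g$-sequence iff $a$ is a pseudo-intersection of $f[X]$.

\begin{proof}[\sc Proof of Theorem \ref{main}(1)]
($\Leftarrow$) The chain associated with a clopen $\tau$-sequence has a
pseudo-intersection, and this picks out a $\g$-subsequence.

($\Rightarrow$) Suppose that $f$ is continuous and $f[X]$ is a tower.
Then $\langle G_n:n<\w\rangle$ is a $\tau$-sequence with no
$\g$-subsequence. In particular, only finitely many of its terms equal
$X$, so the other terms form a clopen $\tau$-cover $\J$.%
\footnote{Nothing changes if the terms of $\tau$- and $\g$-sequences are
required to be distinct. Since $f[X]$ is a chain, each finite subset of
$X$ lies in a member of $\J$. As $X\notin\J$, each point therefore lies
in infinitely many distinct members of $\J$, and repeated terms may be
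deleted.}
A proper subset of $X$ occurs only finitely often in a $\g$-sequence.
Thus, a $\g$-sequence from $\J$ would have infinitely many distinct
terms, and these would give a $\g$-subsequence of
$\langle G_n:n<\w\rangle$. Hence $\J$ is not a $\g$-cover.
\end{proof}

\begin{proof}[\sc Proof of Theorem \ref{main}(2)]
By (1), spaces of size less than $\ft$ are $\tau$-spaces, and a tower of
size $\ft$ is not. Such a tower is a union of $\ft$ singletons, so
$\add(\Tau)\le\non(\Tau)=\ft$.

Let $X=\bigcup_{i<\kappa}X_i$, where $\kappa<\ft$ and each $X_i$ is a
$\tau$-space, and suppose that a continuous $f$ maps $X$ onto a tower
$Y$. By (1), $f[X_i]$ has a pseudo-intersection $a_i$. Choose $b_i\in Y$
with $a_i\not\as b_i$. Every $y\in f[X_i]$ satisfies $y\not\as b_i$, and
therefore $b_i\as y$. The chain $\{b_i:i<\kappa\}$ has a
pseudo-intersection, and this is then a pseudo-intersection of $Y$, a
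contradiction.
\end{proof}

\section{Analytic Sets}

To find a pseudo-intersection of a chain, it is enough to find countably
many members such that every member lies above one of them. For this we
use just two properties of $\as$ on a chain: it is $F_\sigma$, and any
two points are comparable.

\begin{lem}\label{square}
Let $X$ be a Polish space, and let $\LE$ be an $F_\sigma$ subset of
$X\times X$ such that for all $x,y\in X$, $x\LE y$ or $y\LE x$.
Then there is a countable $D\sbst X$ such that every $y\in X$ satisfies
$d\LE y$ for some $d\in D$.
\end{lem}

\begin{proof}[\sc Proof]
Call a subset of $X$ \emph{small} if it is covered by countably many sets
of the form $\{y:d\LE y\}$, $d\in X$. Since $X$ has a countable base, the
union $W$ of all small open sets is small. We must show that the closed
set $F=X\sm W$ is empty. Suppose that it is not.

Write $\LE$ as a union of closed sets $R_n$, $n<\w$. These sets and their
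mirror images $R_n^{-1}$ cover the Polish space $F\times F$. By the Baire
category theorem, one of them contains a nonempty relatively open subset
of $F\times F$. By symmetry, some $R_n$ does. Thus there are open sets
$U,V\sbst X$, both meeting $F$, such that
$$x\LE y\quad\text{for all }x\in U\cap F\text{ and }y\in V\cap F.$$
Any one point of $U\cap F$ witnesses that $V\cap F$ is small. Hence
$V\sbst W\cup(V\cap F)$ is small, and so $V\sbst W$. But $V$ meets $F$.
\end{proof}

\begin{proof}[\sc Proof of Theorem \ref{main}(3)]
Let a chain $Y$ be a continuous image of an analytic set. Then $Y=f[X]$
for some Polish space $X$ and some continuous $f$. Put $x\LE y$ if
$f(x)\as f(y)$. Any two points of $X$ are comparable, and $\LE$ is the
$F_\sigma$ set
$$\bigcup_{n<\w}\ \bigcap_{k\ge n}
\{(x,y): k\notin f(x)\text{ or }k\in f(y)\}.$$
Take $D$ as in Lemma \ref{square}. The countable chain $f[D]$ has a
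pseudo-intersection $a$, and for each $y\in X$ there is $d\in D$ with
$a\as f(d)\as f(y)$. So $Y$ is not a tower, and (1) applies.
\end{proof}

The argument reaches beyond the analytic sets. A space is
\emph{hereditarily Baire} if all of its closed subspaces are Baire
spaces. Bernstein sets are standard non-analytic examples.

\begin{cor}
Continuous images of hereditarily Baire separable metrizable spaces are
$\tau$-spaces.
\end{cor}

\begin{proof}[\sc Proof]
In the last two proofs, completeness served only to make $F\times F$ a
Baire space. By the Kuratowski--Ulam theorem, the product of two second
countable Baire spaces is a Baire space \cite[\S 8.K]{Kec}.
\end{proof}

\begin{rem}\
\begin{enumerate}
\item The ingredients of Lemma \ref{square} are classical. Discarding all
small open sets is the device of the Cantor--Bendixson theorem. It
corresponds to the definition of Shelah's tree in \cite{Ts}, and to the
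pruning in \cite{FS}. Covering a square by a relation and its mirror
image is familiar from the proof that a well-ordering of the reals lacks
the Baire property (see \cite[Theorem 8.48]{Kec}). What shortens the proof
here is that for an $F_\sigma$ relation this covering yields a whole
rectangle, one side of which is automatically small.

\item Lemma \ref{square} does not require $\LE$ to be transitive. In this
generality, $F_\sigma$ cannot be replaced by $G_\delta$. On $\w^\w$, let
$x\LE y$ mean that $x(n)\ge y(n)$ for infinitely many $n$. This relation
is $G_\delta$, and any two points are comparable. Given a countable $D$,
take $y$ which is eventually strictly larger than each member of $D$.
Then no $d\in D$ satisfies $d\LE y$.
\end{enumerate}
\end{rem}

\end{document}
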